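# The large deviation principle for energy transfers in CFT profile states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gawędzki and Kozłowski computed the characteristic function of the energy transfer in a conformal field theory with a smooth temperature kink, and later found its leading long-time behaviour. We extend their formula to the maximal complex strip, under a weaker hypothesis on the spectrum, and expand it at long times with an exponentially small error. We then prove the full large deviation principle. The rate function is not the one previously asserted: it equals the Bernard–Doyon function only between the mean current and its opposite, and it vanishes identically beyond the mean. The speed of those larger deviations is governed by the Gevrey regularity of the profile.

## 1. Setting and results

### Setting

We use the model of [GK], with velocity 1. The profile $\beta:\mathbb R\to(0,\infty)$ is smooth, equals $\beta_l$ near $-\infty$ and equals $\beta_r$ near $+\infty$. We assume $\Delta=\beta_r-\beta_l\ne0$. Let $\beta^L$ be the $L$-periodic function that equals $\beta$ on $[-L/4,L/4]$ and is even about $\pm L/4$.

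The Hilbert space is a direct sum of unitary highest-weight Virasoro modules of central charge $c>0$, and
$$T(x)=\frac{2\pi}{L^2}\sum_n e^{2\pi i n(x+L/4)/L}\Big(L_n-\frac c{24}\delta_{n,0}\Big).$$
We write $T(f)$ for the self-adjoint operator $\int fT$, integrated over one period. Our only spectral hypothesis is Cardy's law:
$$\lim_{\varepsilon\downarrow0}\ \varepsilon\log\operatorname{Tr}e^{-\varepsilon L_0}=\pi^2c/6.\tag{C}$$

Put $G_t=T(\beta^L(\cdot+t))$ and $\rho=e^{-G_0}/\operatorname{Tr}e^{-G_0}$. Measure $G_0$ and then $G_t$ in the state $\rho$. The difference $\Sigma$ of the two outcomes is $\Delta$ times the energy transferred through the kink. Its law $\mu_{t,L}$ satisfies
$$M_{t,L}(\alpha):=\int e^{-\alpha q}\,d\mu_{t,L}(q)=\frac{\operatorname{Tr}\big(e^{-\alpha G_t}e^{-(1-\alpha)G_0}\big)}{\operatorname{Tr}e^{-G_0}},\qquad \alpha\in\mathbb S:=\{0\le\operatorname{Re}\alpha\le1\}.$$
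The generating function $\Psi_{t,L}(\lambda)$ of [GK] is $M_{t,L}(-i\lambda/\Delta)$. Define
$$m(\alpha)=\beta_l+\alpha\Delta,\qquad \Lambda(\alpha)=\frac{\pi c}{12}\Big(\frac1{m(\alpha)}+\frac1{m(1-\alpha)}-\frac1{\beta_l}-\frac1{\beta_r}\Big),$$
$$\bar\sigma=-\Lambda'(0)=\Lambda'(1)=\frac{\pi c}{12}\Delta\,(\beta_l^{-2}-\beta_r^{-2})>0 .$$

### Previous results

1. The main theorem of [GK] is a conformal welding formula for $M_t(\alpha)=\lim_L M_{t,L}(\alpha)$ for **imaginary** $\alpha$. It assumes that, as $\tau\to0$, the character equals $Ce^{2\pi ic/(24\tau)}$ up to an exponentially small relative error. This is strictly stronger than (C); for example, it fails for the character $1/\eta(\tau)$.

2. The sequel [KG] proves $t^{-1}\log M_t(\alpha)\to\Lambda(\alpha)$, again for **imaginary** $\alpha$. The proof shows that the welding problem splits, up to an exponentially small error, into two one-kink problems. The function $\Lambda$ was first found by Bernard and Doyon [BD] for the partitioning protocol.

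3. It is argued heuristically in [GK, §8], and stated in [KG] as a consequence of item 2, that $\Sigma/t$ obeys a large deviation principle with rate
$$I_{BD}(\sigma)=\sup\{-\alpha\sigma-\Lambda(\alpha):\ m(\alpha)>0,\ m(1-\alpha)>0\}.$$

Item 2 concerns the characteristic function and does not by itself control exponential moments. We show that the assertion in item 3 is true for $|\sigma|\le\bar\sigma$ and false for $|\sigma|>\bar\sigma$, for every profile. We make no claim about the partitioning protocol itself.

### The welded surface

A *pair* $p=(\beta_0,\beta_1)$ consists of two smooth positive functions, each constant near $-\infty$ and near $+\infty$. Choose $h_j$ with $h_j'=1/\beta_j$. For $0\le\operatorname{Re}\alpha<1$ put $\alpha_0=1-\alpha$, $\alpha_1=\alpha$ and
$$\Pi_j=\{-\operatorname{Re}\alpha_j\le\operatorname{Im}z\le0\}.$$
For all $x\in\mathbb R$ and $j=0,1$, glue the point $h_j(x)-i\alpha_j$ of $\Pi_j$ to the point $h_{1-j}(x)$ of $\Pi_{1-j}$. This gives a cylinder $Z_\alpha[p]$.

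By Lemma 6 below, there is a conformal bijection $W:Z_\alpha[p]\to\mathbb C^*$ sending the left end to $0$, unique up to a factor. With $S$ the Schwarzian derivative, define the distribution
$$Q_\alpha[p](x)=h_0'(x)^2\,(SW|_{\Pi_0})(h_0(x)-i0)+Sh_0(x).$$
Finally put $\check\beta(x)=\beta(-x)$ and
$$F_t[\beta](\alpha)=\int\big(\beta(x+t)-\beta(x)\big)\,Q_\alpha[\beta,\beta(\cdot+t)](x)\,dx .$$

### New results

**Theorem 1 (exact formula on the maximal strip).** Let $t>0$. As $L\to\infty$, $\mu_{t,L}$ converges weakly to the law of a random variable $\Sigma_t$, and $M_{t,L}(\alpha)\to M_t(\alpha)=\mathbb Ee^{-\alpha\Sigma_t}$ on $\mathbb S$. The function $M_t$ has no zeros in $\mathbb S$ and satisfies $M_t(\alpha)=M_t(1-\alpha)$. For $0\le\operatorname{Re}\alpha<1$,
$$\log M_t(\alpha)=\frac c{24\pi}\int_0^\alpha\big(F_t[\beta]+F_t[\check\beta]\big)(\alpha')\,d\alpha'.\tag{1}$$
For real $\alpha\notin[0,1]$ one has $\mathbb Ee^{-\alpha\Sigma_t}=\infty$.

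**Theorem 2 (long times).** Let $\varkappa(\alpha)=4\pi\min\{\operatorname{Re}(1/m(z)):z=0,1,\alpha,1-\alpha\}>0$. As $t\to\infty$, uniformly on compact subsets of $\mathbb S$,
$$\log M_t(\alpha)=t\Lambda(\alpha)+a(\alpha)+O\big(te^{-\varkappa(\alpha)t}\big).$$
The continuous function $a(\alpha)=a(1-\alpha)$ is given by (9) below.

**Theorem 3 (large deviations).** The variables $\Sigma_t/t$ satisfy the large deviation principle on $\mathbb R$, with speed $t$ and rate function
$$I(\sigma)=\sup_{0\le\alpha\le1}\big(-\alpha\sigma-\Lambda(\alpha)\big)=\begin{cases}|\sigma|,&\sigma\le-\bar\sigma,\\ I_{BD}(\sigma),&|\sigma|\le\bar\sigma,\\ 0,&\sigma\ge\bar\sigma.\end{cases}$$
In particular $I(\sigma)<I_{BD}(\sigma)$ for $|\sigma|>\bar\sigma$. If $|\sigma|<\bar\sigma$ and $\alpha\in(0,1)$ solves $\Lambda'(\alpha)=-\sigma$, then
$$\mathbb P(\Sigma_t\le t\sigma)\sim\frac{e^{a(\alpha)}}{\alpha\sqrt{2\pi t\Lambda''(\alpha)}}\;e^{-tI(\sigma)}.\tag{2}$$

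For $s>1$, write $\beta\in\mathcal G^s$ if $\sup|\beta^{(n)}|\le C^{n+1}n!^s$ for some $C$ and all $n$.

**Theorem 4 (speed of upper deviations).** Let $\sigma>\bar\sigma$. Then $\mathbb P(\Sigma_t\ge t\sigma)=O(t^{-n})$ for every $n$. For each $s>1$,
$$\limsup_{t\to\infty}\ t^{-1/s}\log\mathbb P(\Sigma_t\ge t\sigma)<0\quad\Longleftrightarrow\quad\beta\in\mathcal G^s .$$

Heavy tails of ultraviolet origin were found in other two-time measurement models in [BPR]. Stretched-exponential tails for compactly smeared stress tensors in the vacuum were studied in [FF].

## 2. Quoted facts and thermal estimates

We use three facts from [GK]. None of them involves the hypothesis on the character made there.

**(F1) Covariance** [GK, §§2, 4.2]. Circle diffeomorphisms act projectively, with
$$U(f)T(x)U(f)^{-1}=f'(x)^2T(f(x))-\tfrac c{24\pi}Sf(x).$$
Up to a phase, $e^{iyT(\zeta)}$ represents the time-$y$ flow of $-\zeta\partial_x$. There is a diffeomorphism $h_L$ with $h_L'=\gamma_L/\beta^L$, where $\gamma_L\to\gamma>0$, such that
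$$U(h_L)G_0U(h_L)^{-1}=\varepsilon_LL_0+\text{const},\qquad\varepsilon_L=2\pi\gamma_L/L.$$

**(F2) Fluctuation relation** [GK, §5.2]. $M_{t,L}(\alpha)=M_{t,L}(1-\alpha)$. Equivalently, $d\mu_{t,L}(-q)=e^{-q}d\mu_{t,L}(q)$.

**(F3) Finite-volume formula** [GK, §§6.7, 7, 9]. Let $\langle\cdot\rangle$ be the Gibbs state of $\varepsilon_LL_0$. For imaginary $\alpha$,
$$M_{t,L}(\alpha)=e^{A_L}\big\langle e^{2\pi i\Theta_L(L_0-c/24)/L^2}\big\rangle ,$$
where $A_L\to A$ and $\Theta_L\to\Theta$ as $L\to\infty$. After rescaling the welded strip to width 1, the number $A+i\pi c\Theta/(12\gamma^2)$ is the sum of
$$-\frac{ic}{24\pi}\int_0^{i\alpha}\!d\tau\Big[\int\xi\,\big(SX_\tau-2\pi^2X_\tau'^2\big)\,dy+\int\big(\beta(x+t)-\beta(x)\big)Sh\,dx\Big]\tag{3}$$
and the same expression for $\check\beta$. Here $h'=1/\beta$ and $\xi(h(x))=\beta(x+t)/\beta(x)-1$. With $f_\tau$ the flow of $-(1+\xi)\partial_y$, the map $X_\tau$ sends the strip $-1\le\operatorname{Im}z\le0$, glued by $y\sim f_\tau(y)+\tau-i$, conformally onto $\mathbb C/i\mathbb Z$. It is smooth up to the boundary.

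Define
$$\mathcal T=\frac{\pi c}{12\beta^2}-\frac c{24\pi}Sh=\frac c{24\pi}\Big(\frac{2\pi^2}{\beta^2}+\frac{\beta''}\beta-\frac{\beta'^2}{2\beta^2}\Big).\tag{4}$$

**Lemma 5.** (a) $\langle e^{zL_0/L^2}\rangle\to e^{zc/(24\gamma^2)}$ locally uniformly in $z\in\mathbb C$.

(b) For smooth real $f$ supported in a fixed compact set, $\operatorname{Tr}\rho\,T(f)\to\int f\mathcal T$, uniformly for $\|f\|_\infty\le1$. Moreover $\operatorname{Tr}\rho\,T(f)^2\le C\|f\|_{C^2}^2$ for all large $L$.

*Proof.* (a) The function $\ell(\varepsilon)=\log\operatorname{Tr}e^{-\varepsilon L_0}$ is convex, so (C) gives $\varepsilon^2\ell'(\varepsilon)\to-\pi^2c/6$. Hence $\ell(\varepsilon-z\varepsilon^2)-\ell(\varepsilon)\to z\pi^2c/6$ for real $z$. This gives (a) for real $z$, and Vitali's theorem extends it to $\mathbb C$.

(b) By (a), $\langle L_0\rangle/L^2\to c/(24\gamma^2)$ and $\langle L_0^2\rangle=O(L^4)$. Conjugation by $U(h_L)$ turns $T(f)$ into $T(\tilde f)-\frac c{24\pi}\int fSh$, where $\tilde f\circ h_L=fh_L'$. This gives the first claim.

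For the second, $\langle L_nL_k\rangle=0$ unless $n+k=0$. For $n\ne0$ and $p_n=2\pi n/L$, cyclicity of the trace gives
$$\langle L_nL_{-n}\rangle=\frac{2n\langle L_0\rangle+c(n^3-n)/12}{1-e^{-\gamma_Lp_n}}\le CL^3(1+|p_n|)^3 .$$
With $\tilde f_n=\int\tilde fe^{ip_nx}dx$, we get
$$\langle T(\tilde f)^2\rangle\le C|\tilde f_0|^2+CL^{-1}\sum_n(1+|p_n|)^3|\tilde f_n|^2.$$
By Parseval's identity this is at most $C\|f\|_{C^2}^2$. ∎

## 3. Continuation into the strip

We use Koebe's distortion theorem and two other classical results (see [L]).

* *Kraus–Nehari.* A univalent function $g$ on $|z|<r$ satisfies $|Sg(z)|\le6r^2/(r^2-|z|^2)^2$.
* *Ahlfors–Bers.* Every Beltrami coefficient $\nu$ with $\|\nu\|_\infty<1$ has a unique normalised quasiconformal solution, and it depends holomorphically on $\nu$. If $\nu_n\to\nu$ a.e. and $\sup_n\|\nu_n\|_\infty<1$, the solutions converge locally uniformly.

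We also need a formula for boundary values. Let $g$ be holomorphic on $-\delta<y<0$, where $z=x+iy$. Let $\psi$ be smooth and supported in an interval of length 1, and suppose $|g|\le Ay^{-2}$ over that interval. Put $\tilde\psi=\theta(y)(\psi+iy\psi'-y^2\psi''/2)$, where $\theta\in C_c^\infty(-\delta,\delta)$ equals 1 near 0. Then $|\bar\partial\tilde\psi|\le Cy^2\|\psi\|_{C^3}$, and Stokes' theorem gives
$$\int\psi(x)g(x-i0)\,dx=-2i\iint_{y<0} g\,\bar\partial\tilde\psi\,dx\,dy=O\big(A\|\psi\|_{C^3}\big).\tag{5}$$

Call an injective map on an open part of $Z_\alpha[p]$ *conformal* if it is locally quasiconformal and is holomorphic off the seams. By Weyl's lemma, two such maps differ by an ordinary conformal map.

**Lemma 6.** The map $W$ exists and is unique up to a factor. For $\psi\in C_c^\infty(\mathbb R)$, the function $\alpha\mapsto\int\psi\,Q_\alpha[p]$ is continuous on $0\le\operatorname{Re}\alpha<1$ and holomorphic in the interior.

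*Proof.* Put $b=\operatorname{Im}\alpha$, $\phi=h_1\circ h_0^{-1}$ and
$$k_b(x)=\phi^{-1}(\phi(x)+b)-b .$$
The derivatives $\phi'$ and $k_b'$ are bounded above and away from zero, and $k_b-\mathrm{id}$ is bounded, locally uniformly in $b$.

Work locally in $\alpha$ and fix $\delta>0$ with $3\delta<\operatorname{Re}\alpha_0$. Take a smooth $\chi:\mathbb R\to[0,1]$ with $\chi(y)=0$ for $y\ge-2\delta$ and $\chi(y)=1$ for $y\le-3\delta$. Define $H_\alpha:\mathbb C/i\mathbb Z\to Z_\alpha[p]$ by
$$H_\alpha(x+iy)=\begin{cases}x+iy+\chi(y)\,(k_b(x)-x)\in\Pi_0,&-\operatorname{Re}\alpha_0\le y\le0,\\ \phi(x)+b+i(y+\operatorname{Re}\alpha_0)\in\Pi_1,&-1\le y\le-\operatorname{Re}\alpha_0.\end{cases}\tag{6}$$
This respects both gluings and is a bi-Lipschitz homeomorphism. It is the identity on the collar $-2\delta<y<0$. Its Beltrami coefficient is bounded away from 1 in modulus, locally uniformly in $\alpha$, and converges a.e. when $\alpha$ converges.

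Solving the Beltrami equation on $\mathbb C/i\mathbb Z\cong\mathbb C^*$ gives $W\circ H_\alpha$, and hence $W$. Uniqueness follows from Weyl's lemma. Normalise $W=1$ at the point $-i\delta$. Then $W$ is continuous in $\alpha$, locally uniformly on the collar.

For holomorphy, fix an interior point $\alpha^*$. For $\alpha$ near $\alpha^*$, map $Z_{\alpha^*}$ to $Z_\alpha$ by
$$z\mapsto z-i(\alpha_j-\alpha_j^*)\chi_j(\operatorname{Im}z)\quad\text{on }\Pi_j .$$
Here $\chi_j$ is smooth, vanishes near the upper edge (on the whole collar if $j=0$), and equals 1 near the lower edge. This map respects the gluings, and its Beltrami coefficient is small and holomorphic in $\alpha$. So $W$ is holomorphic in $\alpha$ on the collar.

Finally, $|SW|\le6y^{-2}$ for $-\delta<y<0$ by Kraus–Nehari. Both assertions about $Q_\alpha$ follow from (5) and dominated convergence. ∎

**Proof of Theorem 1, except its last sentence.** Take $p=(\beta,\beta(\cdot+t))$ and $\alpha=-i\tau$ with $\tau$ real. Then $\Pi_1$ is a line, and the gluing reduces to $y\sim k_{-\tau}(y)-i$. Since $\phi'=1/(1+\xi)$, we have $k_{-\tau}=f_\tau+\tau$. So we may take $W=e^{2\pi X_\tau}$, and then $SW=SX_\tau-2\pi^2X_\tau'^2$.

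For $y=h(x)$ we also have $\xi\,dy=(\beta(x+t)-\beta(x))h'^2dx$. Thus (3) equals $\frac c{24\pi}\int_0^\alpha F_t[\beta]$. By (F3) and Lemma 5(a), $M_{t,L}$ converges on the imaginary axis to the exponential of the right side of (1). This limit is continuous, so $\mu_{t,L}$ converges weakly by Lévy's theorem.

The relation $d\mu(-q)=e^{-q}d\mu(q)$ passes to weak limits. For a probability measure satisfying it, and $\alpha\in\mathbb S$,
$$\int e^{-\alpha q}d\mu=\int\frac{e^{-\alpha q}+e^{-(1-\alpha)q}}{1+e^{-q}}\,d\mu .$$
The integrand on the right is continuous and bounded by 2. Hence $M_{t,L}\to M_t$ on $\mathbb S$, and $M_t$ is symmetric, continuous on $\mathbb S$ and holomorphic inside.

By Lemma 6, the exponential of the right side of (1) is continuous on $0\le\operatorname{Re}\alpha<1$ and holomorphic inside. It agrees with $M_t$ on the imaginary axis, hence everywhere. In particular $M_t$ has no zeros there, and by symmetry it has none in $\mathbb S$. ∎

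## 4. Proof of Theorem 2

As in [KG], we compare with two one-kink problems. We make the comparison by estimates for univalent functions, which also apply to complex $\alpha$.

Let $\alpha$ range over a bounded subset of $\{0<\operatorname{Re}\alpha\le\frac12\}$. All constants below are uniform on this set, and $t$ is large. Write $m=m(\alpha)$ and $\kappa=2\pi\operatorname{Re}(1/m)$; then $\kappa$ is bounded above and away from zero. Let $\operatorname{supp}\beta'\subset[-\ell,\ell]$.

**Flat coordinates.** The surface $Z_\alpha[p]$ is foliated by the closed curves
$$\Gamma_x=\bigcup_{j=0,1}\{h_j(x)-i\vartheta\alpha_j\in\Pi_j:\ 0\le\vartheta\le1\}.$$
The part lying over an interval of values of $x$ depends only on the restriction of $p$ to that interval.

Over an interval where $p=(\beta_l,\beta_r)$, each $h_j^{-1}$ is affine and so extends to $\mathbb C$. Put $w=h_0^{-1}(z)$ on $\Pi_0$ and $w=h_1^{-1}(z)-i\alpha_0\beta_l$ on $\Pi_1$. Then $w$ is a conformal coordinate modulo $im$. So $u=e^{2\pi w/m}$ is an injective conformal coordinate, and $|u|\asymp e^{\kappa x}$ on $\Gamma_x$.

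Put $\widehat Q=Q+2\pi^2/m^2$. On such an interval, the chain rule shows that $\widehat Q(x)$ is the value at $w=x$ of the holomorphic function
$$q=(2\pi/m)^2\,u^2\,S_uW .$$

We use superscripts $t,r,l$ for the pairs $(\beta,\beta(\cdot+t))$, $(\beta,\beta_r)$ and $(\beta_l,\beta(\cdot+t))$ respectively. The first agrees with the second on $x>-t+\ell$, and with the third on $x<-\ell$.

**One kink.** The map $W^r$ is a univalent function of $u$ on a disc $|u|<r_0$ of fixed radius, and it vanishes at $0$. Normalise its derivative there to be 1. Choose $\ell_1>\ell$ so that $|u|\le r_0/2$ on $\Gamma_x$ for $x\le-\ell_1$. By Koebe and Kraus–Nehari,
$$|W^r|\asymp e^{\kappa x},\qquad|\partial_uW^r|\le C,\qquad|q^r|\le Ce^{2\kappa x}\qquad\text{on }\Gamma_x,\ x\le-\ell_1.\tag{7}$$
Exchanging the two ends, and enlarging $\ell_1$ if necessary, gives
$$|q^l|\le Ce^{-2\kappa(x+t)}\qquad\text{on }\Gamma_x,\ x\ge-t+\ell_1.\tag{7'}$$

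**Comparison near a kink.** Put $V=1/W^r$. By (7) and the maximum principle, $V$ is bounded on $\{x\ge x_0\}$ for each fixed $x_0$. Also by (7), the image under $V$ of $\{x>-t+\ell\}$, with the right end added, contains the disc $|V|<e^{\kappa t}/C$.

On this disc $1/W^t=g(V)$ with $g$ univalent. By Kraus–Nehari, $Sg=O(e^{-2\kappa t})$ on bounded sets. In any coordinate,
$$SW^t-SW^r=(Sg)(V)\,V'^2 .$$
We use this identity in two ways. In the coordinate $u$, together with (7), it gives
$$|q^t-q^r|\le Ce^{-2\kappa t}\quad\text{on }\Gamma_{-\ell_1}.$$
On the collar in $\Pi_0$ over $x\ge-\ell_1-1$, Cauchy's estimate gives $|V'|\le C/|\operatorname{Im}z|$. So by (5),
$$\Big|\int\psi\,(\widehat Q^t-\widehat Q^r)\Big|\le Ce^{-2\kappa t}\|\psi\|_{C^3}$$
for $\psi$ supported in a unit interval inside $x\ge-\ell_1-1$.

Exchanging the ends gives the same two bounds with $l$ in place of $r$, on $\Gamma_{-t+\ell_1}$ and on $x\le-t+\ell_1+1$ respectively.

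**Between the kinks.** By these bounds, (7) and (7'), the holomorphic function $q^t-q^r-q^l$ is $O(e^{-2\kappa t})$ on $\Gamma_{-\ell_1}$ and on $\Gamma_{-t+\ell_1}$. By the maximum principle it is $O(e^{-2\kappa t})$ between them. Combining the three regions, for $\psi$ supported in any unit interval,
$$\Big|\int\psi\,(\widehat Q^t-\widehat Q^r-\widehat Q^l)\Big|\le Ce^{-2\kappa t}\|\psi\|_{C^3}.$$

Apply this to $\beta(x+t)-\beta(x)$, cut into $O(t)$ pieces by a partition of unity. The integral of this function is $t\Delta$. In its pairing with $\widehat Q^r$ we may replace $\beta(x+t)$ by $\beta_r$, and in its pairing with $\widehat Q^l$ we may replace $\beta(x)$ by $\beta_l$. By (7) and (7'), each replacement costs $O(e^{-2\kappa t})$. Therefore
$$F_t[\beta](\alpha)=-\frac{2\pi^2\Delta}{m^2}\,t+\mathcal A[\beta](\alpha)+O(te^{-2\kappa t}),\tag{8}$$
where
$$\mathcal A[\beta](\alpha)=\int(\beta_r-\beta)\,\widehat Q_\alpha[\beta,\beta_r]\,dx+\int(\beta-\beta_l)\,\widehat Q_\alpha[\beta_l,\beta]\,dx .$$
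By Lemma 6 and the uniformity of the constants, $\mathcal A$ is continuous and (8) holds up to and including $\operatorname{Re}\alpha=0$. The same applies to $\check\beta$, with $m(1-\alpha)$ in place of $m(\alpha)$ and $-\Delta$ in place of $\Delta$.

Insert (8) into (1) and integrate along the segment $[0,\alpha]$. The sets $\{m:\operatorname{Re}(1/m)\ge k\}$ with $k>0$ are convex, so on the segment $\kappa$ is at least its minimum over the two endpoints. This proves the theorem for $\operatorname{Re}\alpha\le\frac12$, with
$$a(\alpha)=\frac c{24\pi}\int_0^\alpha\big(\mathcal A[\beta]+\mathcal A[\check\beta]\big)(\alpha')\,d\alpha' .\tag{9}$$
The symmetry $\alpha\mapsto1-\alpha$ gives the rest of $\mathbb S$. ∎

Taking $\alpha=-i\tau/t$ in Theorem 2 shows that
$$\Sigma_t/t\to\bar\sigma\quad\text{in probability.}\tag{10}$$

## 5. Upper deviations are never exponentially unlikely

**Proposition 7.** Let $t_n\ge t_0>0$ and $N_n\to\infty$, and suppose $\Sigma_{t_n}/N_n\to\sigma_0$ in probability. Then for all $\sigma_0<\sigma_1<\sigma_2$,
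$$N_n^{-1}\log\mathbb P\big(\sigma_1\le\Sigma_{t_n}/N_n\le\sigma_2\big)\to0 .$$

The idea is as follows. The flows of $G_0$ and $G_t$ move a local observable in exactly the same way until it reaches the kink. An exponentially small probability would create a gap in the frequency spectrum of the difference of the two evolutions. A function with such a gap cannot switch on from zero. The last step adapts the subharmonic-function proof of Kashiwara's "watermelon" theorem (see [Sj, H]).

### Preparation

Work in finite volume, in the space of Hilbert–Schmidt operators. Bounded operators act on it by left multiplication. Put
$$\Omega=\rho^{1/2},\qquad KX=G_tX-XG_0,\qquad K_0X=G_0X-XG_0 .$$
Both $K$ and $K_0$ are self-adjoint with pure point spectrum. The spectral measure of $K$ in the unit vector $\Omega$ is $\mu_{t,L}$.

Let $x_+=\max\operatorname{supp}\beta'$. Take a real $f\in C_c^\infty(x_+,x_++1)$ with $\|f\|_{C^2}\le1$, and take $R\ge1$. Let $[x]_R$ denote $x$ truncated to $[-R,R]$, and set
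$$B=[T(f)]_R,\qquad B_t(y)=e^{iyG_t}Be^{-iyG_t},\qquad d(y)=\int f(x+\beta_ry)\,\mathcal T(x)\,dx .$$
Then $B_t(y)\Omega=e^{iyK}Be^{-iyK}\Omega$ and $B_0(y)\Omega=e^{iyK_0}B\Omega$.

The function $\beta^L(\cdot+t)$ equals $\beta_r$ on $[x_+-t,\,L/2-x_+-t]$. Fix $Y_0>0$. By (F1), for $t\ge0$ and $L$ large in terms of $t$ and $Y_0$,
$$B_t(y)=[T(f(\cdot+\beta_ry))]_R\qquad\text{for }-Y_0\le y\le\min(Y_0,\,t/\beta_r).\tag{11}$$
Since $|x-[x]_R|\le x^2/R$, Lemma 5(b) gives, for these $y$,
$$|\langle\Omega,B_t(y)\Omega\rangle-d(y)|\le C/R+o(1)\qquad(L\to\infty).\tag{12}$$
The constant $C$ and the $o(1)$ term do not depend on $t$, $y$, $f$ or $R$.

Let $g_N(y)=\sqrt{N/2\pi}\,e^{-Ny^2/2}$.

**Lemma 8.** Let $\epsilon>0$, $N\ge1$ and $z\in\mathbb R$. Let $\eta,\eta'$ have norm at most 1 and lie in the spectral subspaces of $K$ for sets $E,E'$. Suppose $|k'-k-Nz|\ge\epsilon N$ for all $k\in E$ and $k'\in E'$. Then for every $y_0$,
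$$\Big|\int g_N(y-y_0)\,e^{iNzy}\,\langle\eta,e^{iyK}Be^{-iyK}\eta'\rangle\,dy\Big|\le C_\epsilon R\,e^{-\epsilon^2N/10}.$$

*Proof.* Take $\theta\in C_c^\infty(-1,1)$ equal to 1 on $[-\frac12,\frac12]$. Write $g_N=g^{(1)}+g^{(2)}$, where $g^{(1)}$ has Fourier transform $e^{-q^2/2N}\theta(q/\epsilon N)$. The contribution of $g^{(1)}$ vanishes when $\eta,\eta'$ are eigenvectors of $K$. It therefore vanishes in general, by linearity and continuity. For the remainder,
$$\|g^{(2)}\|_{L^1}\le C\|\widehat{g^{(2)}}\|_{H^1}\le C_\epsilon e^{-\epsilon^2N/10}.\qquad∎$$

### Proof of Proposition 7

We drop the index $n$. Suppose the claim fails. Then there is $\delta>0$ such that, along a subsequence, the probability is less than $e^{-2\delta N}$. Put
$$\epsilon=\frac{\sigma_2-\sigma_1}6,\qquad z_0=\frac{\sigma_1+\sigma_2}2-\sigma_0>3\epsilon,$$
$$E=N(\sigma_0-\epsilon,\sigma_0+\epsilon),\qquad J=N[\sigma_1,\sigma_2].$$
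Since $E$ is open and $J$ is closed, weak convergence lets us choose box sizes $L=L(n)\to\infty$ with
$$\mu_{t,L}(J)\le e^{-2\delta N},\qquad\mu_{t,L}(E)\to1,$$
and so large that (11) holds with $Y_0=1$ for both $B_t$ and $B_0$.

Let $\eta=1_E(K)\Omega$, so that $\|\eta-\Omega\|\to0$. Define
$$D(y)=\langle\eta,(B_t(y)-B_0(y))\Omega\rangle,\qquad\Phi(z)=\int_0^\infty D(y)\,g_N(y)\,e^{iNzy}\,dy .$$
We have $|D|\le2R$. So $\Phi$ is entire and
$$|\Phi(z)|\le2R\exp\big(N\min(\operatorname{Im}z,0)^2/2\big).\tag{13}$$

**Step 1: $\Phi$ is exponentially small on a real interval.** Let $z$ be real with $|z-z_0|\le\epsilon$. By (11), $D=0$ on $[-1,0]$. So extending the integral defining $\Phi$ to all of $\mathbb R$ changes it by at most $2Re^{-N/2}$.

In the $B_t$ term, split $\Omega=1_J(K)\Omega+1_{J^c}(K)\Omega$. The first piece contributes at most $Re^{-\delta N}$. Lemma 8 applies to the second, because $|k'-k-Nz|\ge\epsilon N$ for $k\in E$ and $k'\notin J$.

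The $B_0$ term is bounded by $\|e^{-(K_0+Nz)^2/2N}B\Omega\|$. The spectral region $K_0\ge-Nz/2$ contributes at most $Re^{-Nz^2/8}$. The region $K_0<-Nz/2$ contributes at most $Re^{-Nz/4}$, because $\|e^{-K_0/2}B\Omega\|=\|\Omega B\|\le R$.

Since $z\ge2\epsilon$, we obtain
$$|\Phi(z)|\le C_1Re^{-\delta_1N}\quad\text{on }[z_0-\epsilon,z_0+\epsilon],$$
with $C_1\ge2$ and $\delta_1>0$ independent of $n$, $f$ and $R$.

**Step 2: propagation below the real axis.** The function $v=N^{-1}\log(|\Phi|/(C_1R))$ is subharmonic. By (13), $v\le0$ on the closed upper half-plane. By Step 1 and the two-constants theorem, $v\le-\delta_2$ on the segment $i+[-\frac\pi2,\frac\pi2]$, with $\delta_2>0$ independent of $n$, $f$ and $R$.

For $Y>0$ consider the rectangle $|\operatorname{Re}z|\le\pi/2$, $-2Y\le\operatorname{Im}z\le1$. On it,
$$v(z)\le2Y^2-\delta_2\cos(\operatorname{Re}z)\,\frac{\sinh(\operatorname{Im}z+2Y)}{\sinh(1+2Y)} .$$
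Indeed, the right side is harmonic. The inequality holds on the top side by the choice of $\delta_2$, and on the other three sides by (13).

At $z=-iY$ the right side is $2Y^2-\delta_2\sinh Y/\sinh(1+2Y)$, which is negative for small $Y$. Fix such a $Y<\min(1,\,1/\beta_r,\,t_0/\beta_r)$, independently of $n$, $f$ and $R$. Then
$$\int_0^\infty D(y)\,g_N(y-Y)\,dy=e^{-NY^2/2}\,\Phi(-iY)\to0 .\tag{14}$$

**Step 3: contradiction.** The quantity $\langle\Omega,B_0(y)\Omega\rangle$ does not depend on $y$. So (12) and $\|\eta-\Omega\|\to0$ give
$$|D(y)-(d(y)-d(0))|\le 2C/R+o(1)$$
uniformly for $y$ near $Y$. With (14), this yields $|d(Y)-d(0)|\le2C/R$. Since $R$ is arbitrary, $d(Y)=d(0)$.

Since $f$ is arbitrary, $\mathcal T(x-\beta_rY)=\mathcal T(x)$ for $x\in(x_+,x_++1)$. Hence $\mathcal T=\pi c/(12\beta_r^2)$ on $(x_+-\beta_rY,\infty)$. By (4), this is a second-order ordinary differential equation for $\beta$, and the constant $\beta_r$ solves it. By uniqueness, $\beta=\beta_r$ on $(x_+-\beta_rY,\infty)$. This contradicts the definition of $x_+$. ∎

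**End of the proof of Theorem 1.** Fix $t>0$ and apply Proposition 7 with $t_n=t$ and $\sigma_0=0$. It gives $\mathbb P(N\le\Sigma_t\le2N)=e^{-o(N)}$. So $\mathbb Ee^{-\alpha\Sigma_t}=\infty$ for $\alpha<0$. The fluctuation relation gives the same for $\alpha>1$. ∎

## 6. Proof of Theorem 3

The piecewise form of $I$, and its comparison with $I_{BD}$, follow from the strict convexity of $\Lambda$ together with $\Lambda(0)=\Lambda(1)=0$ and $\Lambda'(1)=-\Lambda'(0)=\bar\sigma$. The function $I$ is continuous and non-increasing, and it is strictly decreasing on $(-\infty,\bar\sigma)$.

**Sharp asymptotics.** We use exponential tilting, as in the Bahadur–Rao theorem. Let $\widetilde{\mathbb E}$ be expectation with weight $e^{-\alpha\Sigma_t}/M_t(\alpha)$, and put $X=\Sigma_t-t\sigma$. By Theorem 2, uniformly for bounded real $\tau$,
$$\widetilde{\mathbb E}e^{i\tau X}=\exp\Big(t\big[\Lambda(\alpha-i\tau)-\Lambda(\alpha)+i\tau\Lambda'(\alpha)\big]+a(\alpha-i\tau)-a(\alpha)+o(1)\Big).$$
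For $m>0$ one has
$$\operatorname{Re}\frac1{m\pm i\tau\Delta}-\frac1m=-\frac{\tau^2\Delta^2}{m(m^2+\tau^2\Delta^2)}.$$
So $|\widetilde{\mathbb E}e^{i\tau X}|\le Ce^{-t\tau^2/C}$ for bounded $\tau$. Fourier inversion and the substitution $\tau\to\tau/\sqrt t$ now give
$$\sqrt{2\pi t\Lambda''(\alpha)}\ \widetilde{\mathbb E}\,g(X)\to\int g$$
for every continuous integrable $g$ with compactly supported Fourier transform.

The function $g(x)=e^{\alpha x}1_{x\le0}$ has majorants and minorants of this kind with integrals arbitrarily close to $1/\alpha$ [GV]. So the limit holds for this $g$ too. Since
$$\mathbb P(\Sigma_t\le t\sigma)=M_t(\alpha)\,e^{\alpha t\sigma}\,\widetilde{\mathbb E}\,g(X),$$
we obtain (2).

**Upper bound.** Let $E$ be closed and nonempty. If $E$ meets $[\bar\sigma,\infty)$, then $\inf_EI=0$ and there is nothing to prove. Otherwise let $\sigma=\max E$. For $0\le\alpha\le1$,
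$$\mathbb P(\Sigma_t/t\in E)\le e^{\alpha t\sigma}M_t(\alpha).$$
Theorem 2 gives $\limsup t^{-1}\log\mathbb P(\Sigma_t/t\in E)\le-I(\sigma)=-\inf_EI$.

**Lower bound.** Since $I$ is continuous, it suffices to treat small intervals around points $\sigma\ne\pm\bar\sigma$.

* For $|\sigma|<\bar\sigma$, subtract (2) at the two endpoints and use the strict monotonicity of $I$.
* For $\sigma>\bar\sigma$, use (10) and Proposition 7 with $N_n=t_n$, along an arbitrary sequence $t_n\to\infty$.
* For $\sigma<-\bar\sigma$, take $\bar\sigma<\sigma_1<|\sigma|<\sigma_2$. By the fluctuation relation and the previous case,
$$\mathbb P\big(\Sigma_t/t\in[-\sigma_2,-\sigma_1]\big)\ge e^{-t\sigma_2}\,\mathbb P\big(\Sigma_t/t\in[\sigma_1,\sigma_2]\big)=e^{-t\sigma_2-o(t)}.$$
Now let $\sigma_2\downarrow|\sigma|$. ∎

## 7. Proof of Theorem 4

Write $p_t=\mathbb P(\Sigma_t\ge t\sigma)$ and let $t\ge1$. We use the standard facts that Gevrey regularity is preserved by composition, by inversion, and by solving ordinary differential equations with Gevrey right-hand sides [K].

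**Cumulant bounds.** For $\omega$ in a small ball about $0$ in the complex Banach space $C^1_b(\mathbb R)$, consider the Beltrami coefficient of
$$x+iy\mapsto x+iy+\chi(y)\,\omega(x),\qquad-1<y<0 .$$
It has norm at most $\frac12$, is holomorphic in $\omega$, and vanishes on the collar. Let $\mathcal F_t(\omega)$ be the integral defining $F_t[\beta]$, with $W$ replaced on the collar by the normalised solution of this Beltrami equation on $\mathbb C/i\mathbb Z$.

By Ahlfors–Bers, Kraus–Nehari and (5), $\mathcal F_t$ is holomorphic and $|\mathcal F_t|\le Ct$ on a ball whose radius does not depend on $t$. By (6), for small real $b$,
$$F_t[\beta](ib)=\mathcal F_t(\omega_b),\qquad\omega_b=k_b-\mathrm{id},\qquad\omega_0=0.$$

The map $k_b$ is a composition of $h$, $h^{-1}$ and translations by $\pm t$ and $\pm b$. All derivatives of $h^{\pm1}$ of positive order are bounded on $\mathbb R$. So $b\mapsto\omega_b$ is a smooth curve in $C_b^1$, and each of its derivatives is bounded uniformly in $t$. The same holds for $\check\beta$.

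By (1), the characteristic function of $\Sigma_t$ is therefore smooth near 0, and its cumulants satisfy $|c_j(t)|\le C_jt$. Hence
$$\mathbb E(\Sigma_t-\mathbb E\Sigma_t)^{2n}=O(t^n).$$
Also $\mathbb E\Sigma_t=t\bar\sigma+O(1)$, by (8) at $\alpha=0$. Markov's inequality gives $p_t=O(t^{-n})$.

**Gevrey regularity is sufficient.** If $\beta\in\mathcal G^s$, then $\|\partial_b^j\omega_b|_{b=0}\|\le C^jj!^s$, uniformly in $t$. So the Taylor polynomial of $\omega_b$ of degree $n$ stays in the ball for complex $|b|\le n^{1-s}/C$. Compose it with $\mathcal F_t$ and apply Cauchy's estimate to the $n$-th derivative at $0$. This gives
$$|c_j(t)|/j!\le t\,(Cj^{s-1})^j\qquad(j\ge1).$$
This is a cumulant condition of Statulevičius type, and we conclude in the usual way.

For $r\le n^{1-s}/(2C)$ we have $\sum_{j=2}^n|c_j|r^j/j!\le C'tr^2$. The $n$-th central moment is the $n$-th derivative at $0$ of $\exp\sum_{j=2}^nc_jz^j/j!$. By Cauchy's estimate it is at most $n!\,r^{-n}e^{C'tr^2}$. With $\epsilon=(\sigma-\bar\sigma)/2$, $n$ even and $t$ large, Markov's inequality gives
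$$p_t\le\Big(\frac n{\epsilon tr}\Big)^ne^{C'tr^2}.$$
Choose $r=en/(\epsilon t)$, and let $n$ be the largest even integer with $n^s\le\epsilon t/(2eC)$. Then $r$ is admissible and $n\asymp t^{1/s}$. Since $s>1$,
$$p_t\le\exp\big(-n+O(n^2/t)\big)\le e^{-n/2}$$
for large $t$.

**Gevrey regularity is necessary.** We use the notation of §5 with $f=\varphi'$, where $\varphi\in C_c^\infty(x_+,x_++1)$ is real and $\|\varphi\|_{C^3}\le1$. Then
$$d(y)=-\int\varphi(x+\beta_ry)\,\mathcal T'(x)\,dx$$
is supported in an interval $[-Y+1,Y-1]$ that does not depend on $\varphi$.

Apply Lemma 8 with $N=t$, $z=\sigma+1$, $\epsilon=1$ and
$$\eta=1_{(0,\infty)}(K)\Omega,\qquad\eta'=1_{(-\infty,t\sigma)}(K)\Omega .$$
As $L\to\infty$,
$$\limsup\|\Omega-\eta'\|^2\le p_t,\qquad\limsup\|\Omega-\eta\|^2\le\mathbb P(\Sigma_t\le0)\le M_t(\tfrac12).$$
The last quantity is exponentially small in $t$, by Theorem 2.

Integrate the estimate of Lemma 8 over $y_0\in[-Y,Y]$. The resulting weight $g_t*1_{[-Y,Y]}$ equals $1+O(e^{-t/2})$ on the support of $d$, and has mass $O(e^{-t/2})$ outside $[-Y-1,Y+1]$. Use (12) with $Y_0=Y+1$, and let $L\to\infty$. For some $\delta>0$, all large $t$ and all $R\ge1$, we obtain
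$$\Big|\int d(y)\,e^{itzy}\,dy\Big|\le CR\,\big(p_t^{1/2}+e^{-\delta t}\big)+C/R .$$
Optimising $R$ bounds the left side by $C(p_t^{1/4}+e^{-\delta t/2})$.

With $k=(\sigma+1)t/\beta_r$, the left side equals
$$\beta_r^{-1}\Big|\int\varphi\, e^{ikx}dx\Big|\,\Big|\int\mathcal T'e^{-ikx}dx\Big|.$$
Fix a real bump function $\varphi_0\in C_c^\infty(x_+,x_++1)$ of integral 1. Apply the bound to the real and imaginary parts of $e^{-ikx}\varphi_0(x)$, whose $C^3$ norms are $O(t^3)$. This gives
$$\Big|\int\mathcal T'(x)\,e^{-ikx}\,dx\Big|\le Ct^3\big(p_t^{1/4}+e^{-\delta t/2}\big).$$

Suppose now that $p_t\le e^{-\delta't^{1/s}}$ for all large $t$. Then the Fourier transform of the real, compactly supported function $\mathcal T'$ is $O(e^{-\delta''|k|^{1/s}})$. By Fourier inversion, $\mathcal T\in\mathcal G^s$. Since $\beta$ solves the ordinary differential equation (4) and is constant near $\pm\infty$, it follows that $\beta\in\mathcal G^s$. ∎
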